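\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\BrTens}{\mathbf{BrTens}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Free}{\operatorname{Free}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ru}{\mathit{Ru}}
\newcommand{\Rco}{\mathit{Rco}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
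\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\uW}{\underline{\mathcal{W}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Unit inclusion without projectives:\\ exact criteria for (non-compact) relative TQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unit of a braided tensor category $\VV$ defines an arrow in the Morita 4-category $\BrTens$. Ha\"ioun determined its dualizability when $\VV$ has enough compact-projectives. We determine it for every $\VV$. The arrow is non-compact-3-dualizable exactly when the tensor product has a cocontinuous bimodule right adjoint, and 3-dualizable exactly when, in addition, the unit is compact-projective. Neither condition forces $\VV$ to have enough compact-projectives, and the first does not even force the underlying category to be dualizable.

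These results are cases of a necessary and sufficient criterion which covers every monoidal functor between presentably $\Ee_n$-monoidal categories, every $n$, and every stage between $n$- and $(n+1)$-dualizability.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A braided tensor category acts on itself, and this action should provide a boundary condition for the field theory which the category defines. Walker and Freed--Teleman proposed that Witten--Reshetikhin--Turaev theories arise in this way, and Jordan--Safronov extended the proposal to the non-semisimple case; see \cite{Hai} for an account. In that case the boundary theory is only \emph{non-compact}: each component of a 3-cobordism must have some outgoing boundary. The Cobordism Hypothesis turns the existence of such theories into an algebraic question.
\begin{center}
\textit{For which braided tensor categories is the regular boundary condition\\ 3-dualizable, or non-compact-3-dualizable?}
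\end{center}
We answer it with no assumption on the category, and then in every dimension.

\subsection*{Context}

Let $\Bbbk$ be a field, $\Pr$ the 2-category of locally presentable $\Bbbk$-linear categories and cocontinuous functors, and $\BrTens=\Alg_2(\Pr)$ the Morita 4-category of \cite{JFS,BJS}. A braided monoidal functor $F:\VV\to\WW$ gives a 1-morphism $\cA_F$ of $\BrTens$, hence an object $\cA_F^\flat$ of the oplax arrow category $\BrTens^\to$. The regular boundary condition is the case of the unit inclusion $\eta:\Vect_\Bbbk\to\VV$.

The closest earlier work is Ha\"ioun's \cite{Hai}, whose notation we follow. He proves that $\cA_\eta^\flat$ is always 2-dualizable. Assuming that $\VV$ has enough compact-projective (cp) objects, he proves the following \cite[Theorems 1.1 and 1.3]{Hai}. The object $\cA_\eta^\flat$ is non-compact-3-dualizable if and only if $\VV$ is cp-rigid, meaning that its cp objects are dualizable. It is 3-dualizable if and only if $\VV$ is the free cocompletion of a small rigid category. The 1-morphism $\cA_\eta$ is 3-dualizable, a stronger requirement, if and only if $\VV$ is finite rigid semisimple. For a general $F$ he treats the case where $\VV$ and $\WW$ are both cp-rigid \cite[Theorem 1.4]{Hai}.

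Since then, Bustillo Vazquez \cite{BV} and Scheimbauer--Steffens--Stewart \cite{SSS} have characterized $(n+1)$-dualizable $\Ee_n$-algebras by $n+1$ conditions on factorization homology, extending \cite[Theorem 2.22]{BJSS}. It is also proved in \cite{SSS} that the regular module is always $n$-times right adjunctible. Our question concerns the next adjunction. Stewart \cite{Stew} shows that one-sided and two-sided adjunctibility agree when the source and target are dualizable one dimension higher. Here we assume nothing about the target.

\subsection*{Results}

Call a monoidal category $\VV\in\Pr$ \emph{$\Delta$-rigid} if its tensor product $T:\VV\boxtimes\VV\to\VV$ has a right adjoint in the 2-category of $\VV$-bimodules in $\Pr$. This condition is one half of two familiar definitions. Adding that the unit is cp gives rigidity in the sense of Gaitsgory--Rozenblyum \cite{GR}. Adding instead that $\VV$ is dualizable in $\Pr$ gives local rigidity, or semi-rigidity; see \cite{BZN,Ram}. When $\VV$ has enough cp, $\Delta$-rigid is the same as cp-rigid \cite[Proposition 4.1]{BJS}.

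\begin{theorem}[Corollary \ref{corUnit} and Theorem \ref{thmFull}]\label{introUnit}
Let $\VV$ be any object of $\BrTens$.
\begin{enumerate}
\item $\cA_\eta^\flat$ is non-compact-3-dualizable if and only if $\VV$ is $\Delta$-rigid.
\item $\cA_\eta^\flat$ is 3-dualizable if and only if $\VV$ is $\Delta$-rigid and its unit is cp.
\item In characteristic zero, $\cA_\eta$ is 3-dualizable if and only if $\VV$ is finite rigid semisimple.
\end{enumerate}
\end{theorem}

So the hypothesis on compact-projectives can simply be deleted from the last of Ha\"ioun's three criteria. The other two become false if it is deleted, because new examples appear.

\begin{theorem}[Theorems \ref{thmAbelian} and \ref{thmAlmost}]\label{introEx}
\leavevmode
\begin{enumerate}
\item Let $\CC$ be a small abelian $\Bbbk$-linear braided category with exact tensor product. The unit inclusion of $\Ind(\CC)$ is non-compact-3-dualizable if and only if $\CC$ is rigid. No projective objects are needed.
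\item Over every field there is a symmetric $\VV$ without enough cp, and not generated by its dualizable objects, for which $\cA^\flat_\eta$ is 3-dualizable.
\end{enumerate}
\end{theorem}

The first two points of Theorem \ref{introUnit} come from a general criterion. In it, $\Pr$ may also be the $(\infty,2)$-category of presentable modules over any presentably symmetric monoidal $\infty$-category.

\begin{theorem}[Theorem \ref{thmMain}]\label{introMain}
Let $n\geq 1$, let $F:\VV\to\WW$ be any morphism of $\Ee_n$-algebras in $\Pr$, and let $\cA_F^\flat\in\Alg_n(\Pr)^\to$ be the induced arrow.
\begin{enumerate}
\item $\cA_F^\flat$ is non-compact-$(n+1)$-dualizable if and only if $\VV$ is, and the multiplication $\WW\boxtimes_\VV\WW\to\WW$ has a right adjoint in $\WW$-bimodules.
\item $\cA_F^\flat$ is $(n+1)$-dualizable if and only if $\VV$ is, the multiplication has such an adjoint, and $F$ has a right adjoint in $\VV$-bimodules.
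\end{enumerate}
\end{theorem}

The conditions on $F$ do not depend on $n$, and the dualizability of $\WW$ is a consequence of them. Theorem \ref{thmMain} also treats the intermediate stages, each of which is governed by a single functor.

The proof compares two descriptions of the iterated codiagonals $T_j:K_j\to\WW$ of $F$, which are the top morphisms in the adjunctibility data of $\cA_F$. We realize $K_j$ as the factorization homology of a $j$-ball labelled by $\VV$ and surrounded by $\WW$. Cutting the ball along its equator shows that a right adjoint of $T_j$ yields one of $T_{j+1}$, for $j\geq1$. Cutting it along a concentric sphere shows that this adjoint carries the $j$-th dualizability condition from $\VV$ to $\WW$. The monadicity arguments involved are of the kind used for rigid categories in \cite{GR,BZN,BZBJ,BJS}.

The facts we need about Morita categories are collected in Section \ref{subsPrevious}. For $\BrTens$ they come from \cite{BJS,BJSS,Hai}. For general $n$ we work in the model of the preprint \cite{SSS} and rely on its results.

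\subsection*{Applications}

Assume the non-compact Cobordism Hypothesis, as stated in \cite{Hai} following \cite{LurCob}. Then every rigid abelian braided category defines a framed non-compact relative 3-TQFT. This includes the representations of any affine group scheme over any field. Quasi-coherent sheaves on a projective variety define such a theory as well. In many of these examples the bulk theory itself does not extend to all 3-cobordisms; see Example \ref{exNonDual}.

We also obtain that a $\Delta$-rigid $\Ee_n$-algebra is always non-compact-$(n+1)$-dualizable, and is $(n+1)$-dualizable exactly when it is locally rigid. That local rigidity implies $(n+1)$-dualizability was announced in \cite[\S1.2]{SSS} as forthcoming work with Van Dyke, and we claim no priority for that implication.

None of our theorems uses the Cobordism Hypothesis. We do not address the conjectures of \cite{Hai} on orientations and on the comparison with Witten--Reshetikhin--Turaev theories.

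\section{Dualizability data in Morita categories}\label{sectData}

In Sections \ref{sectData} and \ref{sectMain}, we fix a presentably symmetric monoidal $\infty$-category $\KK$ and write $\Pr$ for the $(\infty,2)$-category of presentable $\KK$-modules. The classical case is $\KK=\Vect_\Bbbk$.

\subsection{Partial and oplax dualizability}

We write $\Ru(f)$ and $\Rco(f)$ for the unit and counit of the adjunction between a morphism $f$ and its right adjoint. For an object they denote the coevaluation and the evaluation. An $n$-dualizable object $X$ thus has $n$-morphisms
\[
h_j(X):=\Rco^{\,n-j}\Ru^{\,j}(X),\qquad 0\leq j\leq n .
\]

\begin{defn}[{\cite[Definition 2.25]{Hai}}]
Let $1\leq k\leq n+1$. An object $X$ is \emph{$(n+1,k)$-dualizable} if it is $n$-dualizable and $h_j(X)$ has a right adjoint for all $j\geq n+1-k$. For $k=n$ we say that $X$ is \emph{non-compact-$(n+1)$-dualizable}.
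\end{defn}

The case $k=n+1$ is ordinary $(n+1)$-dualizability \cite[Proposition 2.14]{Hai}.

\begin{theorem}[{\cite[Theorem 7.6 and Proposition 7.13]{JFS}, \cite[Theorem 2.15]{Hai}}]\label{thmOplax}
Let $f:X\to Y$ be a 1-morphism in a symmetric monoidal higher category, and $f^\flat$ the corresponding oplax arrow. Then $f^\flat$ is $n$-dualizable if and only if $X$ and $Y$ are and $f$ is $n$-times right adjunctible. In that case $h_j(f^\flat)$ has a right adjoint if and only if $h_j(X)$, $h_j(Y)$ and $\Ru^{\,n-j}\Rco^{\,j}(f)$ all do.
\end{theorem}

\subsection{Adjointable module functors}

A \emph{tensor category} is an $\Ee_1$-algebra in $\Pr$. Modules, module functors and monoidal functors are taken in $\Pr$. The lemmas below are variants of standard ones, compare \cite[Chapter 1]{GR} and \cite{Ram}. We prove them to make clear that they need no hypothesis on the underlying categories.

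Let $G:\MM\to\NN$ be a functor of $\CC$-modules. It has a right adjoint $G^R$ as a plain functor, with canonical maps
\begin{equation}\label{eqLax}
c\rhd G^R(y)\longrightarrow G^R(c\rhd y),\qquad c\in\CC,\ y\in\NN .
\end{equation}

\begin{defn}
The functor $G$ is \emph{adjointable over $\CC$} if $G^R$ is cocontinuous and the maps \eqref{eqLax} are invertible. Equivalently, $G$ has a right adjoint in $\CC$-modules. It is \emph{dominant} if $G^R$ is conservative. Equivalently, its image generates $\NN$ under colimits.

For a monoidal functor $\varphi:\CC\to\DD$, we write $T_\varphi:\DD\boxtimes_\CC\DD\to\DD$ for the multiplication. A tensor category $\CC$ is \emph{$\Delta$-rigid} if $T:\CC\boxtimes\CC\to\CC$ is adjointable as a $\CC$-bimodule functor.
\end{defn}

A bimodule functor is adjointable if and only if it is adjointable for each of the two actions. The functor $T_\varphi$ is essentially surjective, hence always dominant.

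\begin{lemma}\label{lemBasic}
Let $G:\MM\to\NN$ be a functor of left $\CC$-modules.
\begin{enumerate}
\item If $G^R$ is cocontinuous, the objects $c$ for which \eqref{eqLax} is invertible for all $y$ are closed under colimits and tensor products.
\item Let $\PP$ be a $\DD$-$\CC$-bimodule. If $G$ is dominant, so is $\Id_\PP\boxtimes_\CC G$. If $G$ is adjointable over $\CC$, then $\Id_\PP\boxtimes_\CC G$ is adjointable over $\DD$.
\item Let $H:\LL\to\MM$ be dominant and adjointable over $\CC$. Then $G$ is adjointable over $\CC$ if and only if $GH$ is.
\end{enumerate}
The same holds for right modules and for bimodules.
\end{lemma}

\begin{proof}
1. Both sides of \eqref{eqLax} are cocontinuous in $c$, and the map for $c\otimes c'$ is a composite of maps for $c$ and for $c'$.

2. The objects $p\boxtimes y$ generate $\PP\boxtimes_\CC\NN$ under colimits, and $p\boxtimes-$ is cocontinuous. This gives dominance. The 2-functor $\PP\boxtimes_\CC-$ preserves adjunctions.

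3. Adjointable functors compose. Conversely, suppose that $H^RG^R=(GH)^R$ preserves colimits and the action. The functor $H^R$ does too, so it inverts the colimit comparison maps of $G^R$ and the maps \eqref{eqLax}. As $H^R$ is conservative, these maps are invertible.
\end{proof}

\begin{lemma}\label{lemCodiag}
Let $\varphi:\CC\to\DD$ be a dominant monoidal functor which is adjointable as a $\CC$-bimodule functor. Then $T_\varphi$ is adjointable as a $\DD$-bimodule functor.
\end{lemma}

\begin{proof}
By Lemma \ref{lemBasic}.2, the functor $q=\Id_\DD\boxtimes_\CC\varphi:\DD\to\DD\boxtimes_\CC\DD$ is dominant and adjointable for the left $\DD$-action. Since $T_\varphi q\simeq\Id_\DD$, Lemma \ref{lemBasic}.3 shows that $T_\varphi$ is adjointable for the left action. For the right action use $\varphi\boxtimes_\CC\Id_\DD$.
\end{proof}

For a right $\CC$-module $\MM$, put $\MM^\vee=\Fun_\CC(\MM,\CC)$. Recall that $\MM$ is \emph{dualizable over $\CC$} if and only if
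\[
\theta_\MM:\XX\boxtimes_\CC\MM^\vee\longrightarrow\Fun_\CC(\MM,\XX)
\]
is an equivalence for every right $\CC$-module $\XX$. A $\CC$-$\DD$-bimodule, seen as a 1-morphism $\CC\to\DD$ of $\Alg_1(\Pr)$, has a right adjoint if and only if it is dualizable over $\DD$, and a left adjoint if and only if it is dualizable over $\CC$ \cite[\S4.6.2]{HA}. Since adjoints compose, extension of scalars preserves dualizable modules.

\begin{lemma}\label{lemDescent}
Let $G:\MM\to\NN$ be a dominant adjointable functor of right $\CC$-modules. If $\MM$ is dualizable over $\CC$, so is $\NN$.
\end{lemma}

\begin{proof}
Precomposition gives an adjunction $(G^R)^*\dashv G^*$ between $\Fun_\CC(\MM,\XX)$ and $\Fun_\CC(\NN,\XX)$. Consider the square
\[
\begin{tikzcd}
\XX\boxtimes_\CC\NN^\vee \ar[r,"\theta_\NN"]\ar[d,"\Id\boxtimes G^*"'] & \Fun_\CC(\NN,\XX)\ar[d,"G^*"]\\
\XX\boxtimes_\CC\MM^\vee \ar[r,"\theta_\MM"] & \Fun_\CC(\MM,\XX).
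\end{tikzcd}
\]
The right vertical functor is cocontinuous, and it is conservative because $G$ is dominant. Taking $\XX=\CC$, we see that $(G^R)^*:\MM^\vee\to\NN^\vee$ is a dominant adjointable functor of left $\CC$-modules. By Lemma \ref{lemBasic}.2, the left vertical functor is then also a conservative cocontinuous right adjoint. So both vertical functors are monadic.

As $\theta$ is 2-natural in the module, it is compatible with the two adjunctions. The equivalence $\theta_\MM$ therefore identifies the two monads, and $\theta_\NN$ is an equivalence \cite[Corollary 4.7.3.16]{HA}.
\end{proof}

\subsection{Previous dualizability results}\label{subsPrevious}

We write $\Alg_n(\Pr)$ for the unpointed Morita $(\infty,n+2)$-category. For $n=2$ and $\KK=\Vect_\Bbbk$ we mean $\BrTens$. In general we use the model of \cite{SSS}, built from pointless factorization algebras, with the higher morphisms of \cite{JFS}. Its $m$-morphisms are composed along the coordinate $x_m$ of $\Rr^n$, for $m\leq n$. The results of \cite{SSS} quoted here are summarized in \S\S1.4--1.5 of that paper.

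For an $\Ee_n$-algebra $\VV$ and $0\leq j\leq n$, set
\[
U_j(\VV):=\int_{(\Rr^j\setminus\{0\})\times\Rr^{n-j}}\VV .
\]
This is a tensor category under stacking in the radial direction of $\Rr^j$. It acts on $\VV=\int_{\Rr^n}\VV$ from the outside, and we write this action on the right. Thus $U_0(\VV)=\KK$, and $U_1(\VV)$-modules are $\VV$-bimodules. For $n=2$, $U_2(\VV)$ is the Harish-Chandra category.

\begin{theorem}[{\cite{GS,SSS}; for $\BrTens$, \cite[Theorem 2.19 and proof of Theorem 2.22]{BJSS}}]\label{thmBulk}
Every $\VV\in\Alg_n(\Pr)$ is $n$-dualizable. The $n$-morphism $h_j(\VV)$ has a right adjoint if and only if $\VV$ is dualizable over $U_j(\VV)$.
\end{theorem}

Indeed, the bimodule underlying $h_j(\VV)$ is the factorization homology of a handle with outgoing boundary $S^{j-1}\times D^{n-j}$, and an $n$-morphism has a right adjoint if and only if its underlying bimodule does.

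Let $1\leq m\leq n$, and let $\varphi:\CC\to\DD$ be an algebra map between parallel $(m-1)$-morphisms, or between objects if $m=1$. It induces a \emph{regular} $m$-morphism $\MM_\varphi$, which is $\DD$ with $\CC$ acting through $\varphi$. For $m=1$ we denote it $\cA_\varphi$.

\begin{theorem}[{\cite{SSS}; for $\BrTens$, \cite[Propositions 3.12 and 3.13]{Hai}}]\label{thmRegular}
The $m$-morphism $\MM_\varphi$ has a right adjoint. If $m<n$, the unit and counit are the regular $(m+1)$-morphisms induced by $\varphi$ and $T_\varphi$, the relative tensor product being taken along $x_m$. If $m=n$, they are the $\CC$-bimodule functor $\varphi$ and the $\DD$-bimodule functor $T_\varphi$.
\end{theorem}

The standing assumption of characteristic zero in \cite{Hai} plays no role in these statements. We also need to recognize adjoints one level higher.

\begin{lemma}\label{lemTop}
An $(n+1)$-morphism of $\Alg_n(\Pr)$ has a right adjoint if and only if its underlying bimodule functor is adjointable.
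\end{lemma}

\begin{proof}
Forgetting down to bimodules preserves adjunctions, so the condition is necessary.

In $\BrTens$, a 3-morphism is a bimodule functor which commutes with the centered structures, and a 4-morphism is any bimodule natural transformation. Taking mates shows that a bimodule right adjoint of a 3-morphism again commutes with the centered structures. So the condition is sufficient.

In the model of \cite{SSS}, an $n$-morphism $\CC\to\DD$ is a constructible pointless factorization algebra on $\Rr^n$, marked at $0$ and prescribed on $\Rr^n\setminus\{0\}$. By the cone decomposition of Karlsson--Scheimbauer (see \cite[\S1.4.1]{SSS}), these are the modules over the tensor category $\EE$ assigned to $\Rr^n\setminus\{0\}$. The underlying bimodule is obtained by restricting the action to the half-spaces $\pm x_n>0$, whose values are $\CC$ and $\DD$. Any finite subset of $\Rr^n\setminus\{0\}$ can be pushed off the hyperplane $x_n=0$ with each point staying in its stratum. Hence $\EE$ is generated under colimits by products of an object of $\CC$ and an object of $\DD$. Now apply Lemma \ref{lemBasic}.1.
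\end{proof}

\section{Dualizability of bimodules induced by functors}\label{sectMain}

Fix a morphism $F:\VV\to\WW$ of $\Ee_n$-algebras in $\Pr$. For $n\geq2$ the sphere of directions in $\Rr^n$ is connected, so all directions give equivalent underlying monoidal functors. The adjointability of $F$ and of $T_F$ is therefore unambiguous.

\subsection{Iterated codiagonals}

Choose a smooth, even, convex function $g:\Rr\to[0,\infty)$ which vanishes exactly on $[-2,2]$. For $0\leq j\leq n$ let
\[
O_j=\{x\in\Rr^n:\ g(x_1)+\dots+g(x_j)<1\},\qquad \Sigma_j=\partial O_j .
\]
So $O_0=\Rr^n$, and $O_j$ is the product of $\Rr^{n-j}$ with a bounded convex open subset of $\Rr^j$ with smooth boundary. The sets $O_{j+1}$ and $O_j$ agree on the slab $|x_{j+1}|<2$. For $j\geq1$, let $r$ be the positively homogeneous function of $(x_1,\dots,x_j)$ for which $O_j=\{r<1\}$.

Stratify $\Rr^n$ by $\Sigma_j$. Assign $\VV$ to each disc contained in $O_j$, and $\WW$ to every other stratified disc. To an inclusion of disjoint discs in a larger one, assign the corresponding $\Ee_n$-multiplication, after applying $F$ wherever the label changes. Inclusions between discs of the same type are sent to equivalences. This defines a constructible factorization algebra $\FF_j$, whose value on an open set is the colimit over the finite disjoint unions of discs inside it, and which satisfies excision \cite{AFT,KSW}.

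Let $\uW$ be the locally constant factorization algebra of $\WW$. The functor $F$ induces a map $\FF_j\to\uW$, which is an equivalence on every stratified disc meeting $\Sigma_j$. On global sections it gives
\[
T_j:\ K_j:=\FF_j(\Rr^n)\longrightarrow\WW .
\]
Stacking in the last $n-j$ coordinates makes $T_j$ a morphism of $\Ee_{n-j}$-algebras. Note that $T_0=F$.

\begin{prop}\label{propCuts}
\leavevmode
\begin{enumerate}
\item For $0\leq j<n$, there is an equivalence of $\Ee_{n-j-1}$-algebras $K_{j+1}\simeq\WW\boxtimes_{K_j}\WW$, with tensor product along $x_{j+1}$, which identifies $T_{j+1}$ with $T_{T_j}$. In particular $T_1=T_F$, and $T_j$ is dominant for $j\geq1$.
\item For $1\leq j\leq n$, there is an equivalence of right $U_j(\WW)$-modules
\[
K_j\simeq\VV\boxtimes_{U_j(\VV)}U_j(\WW),
\]
where $U_j(\WW)$ acts on $K_j$ from the region $r>2$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Apply excision to $\FF_{j+1}$ and the half-spaces $\{x_{j+1}<1\}$ and $\{x_{j+1}>-1\}$. On their intersection $\FF_{j+1}$ agrees with $\FF_j$, so its value there is $K_j$. Each half-space is a stratified disc meeting $\Sigma_{j+1}$. To see this, use polar coordinates on $\Rr^{j+1}$ centred where its boundary meets the $x_{j+1}$-axis. The map to $\uW$ thus identifies the value of each half-space with $\WW$, on which $K_j$ acts through $T_j$. Comparing with excision for $\uW$, we find that $T_{j+1}$ is
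\[
\WW\boxtimes_{K_j}\WW\longrightarrow\WW\boxtimes_\WW\WW\simeq\WW .
\]
All of this is natural for inclusions of discs in the last $n-j-1$ coordinates, so it respects the $\Ee_{n-j-1}$-structures.

2. Apply excision to $\FF_j$ and the open sets $\{r<1\}$ and $\{r>1/2\}$. The first has value $\VV$, and the intersection has value $U_j(\VV)$. Project the second onto $\Sigma_j$ along rays. The preimage of a disc of $\Sigma_j$ is a stratified disc meeting $\Sigma_j$. Hence $\FF_j\to\uW$ becomes an equivalence after pushing forward to $\Sigma_j$. So the value of $\{r>1/2\}$ is $U_j(\WW)$, as a $U_j(\VV)$-$U_j(\WW)$-bimodule.
\end{proof}

These descriptions make $T_j$ linear for several different actions. For adjointability the choice does not matter.

\begin{lemma}\label{lemLinear}
For $1\leq j\leq n$, conditions (a) and (b) below are equivalent. If $j<i\leq n$, they are also equivalent to (c).
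\begin{enumerate}
\item[(a)] $T_j:\WW\boxtimes_{K_{j-1}}\WW\to\WW$ is adjointable as a $\WW$-bimodule functor.
\item[(b)] $T_j$ is adjointable over $U_j(\WW)$.
\item[(c)] $T_j$ is adjointable as a $K_j$-bimodule functor, for the monoidal structure along $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each condition requires $T_j^R$ to be cocontinuous, so assume that it is. If $j=n$, omit every condition on $x_i$ in what follows.

Choose $N$ with $\{r\leq2\}\subset\{|x_j|<N\}$, and put $X=\{r<2,\ |x_i|<2\}$. For signs $\epsilon,\delta$, choose a disc $D_{\epsilon\delta}\subset\{\epsilon x_j>N,\ \delta x_i>2\}$. The inclusion of $X$ in $\Rr^n$ is an equivalence for both $\FF_j$ and $\uW$. So the inclusion of $D_{\epsilon\delta}\sqcup X$ gives, for each $w\in\WW$, a commutative square
\begin{equation}\label{eqSquare}
\begin{tikzcd}[column sep=huge]
K_j\ar[r,"w\text{ in }D_{\epsilon\delta}"]\ar[d,"T_j"'] & K_j\ar[d,"T_j"]\\
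\WW\ar[r,"w\text{ in }D_{\epsilon\delta}"] & \WW .
\end{tikzcd}
\end{equation}
We claim that each of (a), (b), (c) holds if and only if, for all $w,\epsilon,\delta$, the mate of this square obtained by replacing $T_j$ with $T_j^R$ is invertible.

The actions in the three conditions come from the following pairs of disjoint open sets.
\begin{center}
\begin{tabular}{c|c|c}
& acting region & region acted on\\ \hline
(a) & $\epsilon x_j>N$ & $\epsilon x_j<N$\\
(b) & $r>2$ & $r<2$\\
(c) & $\delta x_i>2$ & $\delta x_i<2$
\end{tabular}
\end{center}
In each row the first region contains $D_{\epsilon\delta}$. The second contains $X$, by an inclusion which induces an equivalence. So the mate of \eqref{eqSquare} is the map \eqref{eqLax} for the object of the acting category obtained by placing $w$ in $D_{\epsilon\delta}$. By Lemma \ref{lemBasic}.1, it remains to see that such objects generate each acting category under colimits and tensor products.

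For (a) this is clear. For (b), the discs $D_{+\delta}$ and $D_{-\delta}$ meet every component of $\{r>2\}$, so any finite disjoint union of discs in that region can be isotoped into them. Thus $U_j(\WW)$ is generated under colimits by the objects with some $w_+$ in $D_{+\delta}$ and some $w_-$ in $D_{-\delta}$. Moving the two discs to different radii writes such an object as a product of two one-disc objects.

For (c), the functor $U_j(\VV)\to\VV$ is essentially surjective, since $j\geq 1$. So $U_j(\WW)\to K_j$ is dominant, by Proposition \ref{propCuts}.2 and Lemma \ref{lemBasic}.2. Hence the same two-disc objects generate $K_j$. This time, move the two discs to different heights $x_i$.
\end{proof}

For $j\geq1$ we say that $T_j$ is \emph{adjointable} if these equivalent conditions hold. For $T_0=F$ we mean adjointable as a $\VV$-bimodule functor.

\subsection{The criterion}

\begin{prop}\label{propTransfer}
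\leavevmode
\begin{enumerate}
\item Let $1\leq j<n$. If $T_j$ is adjointable, so is $T_{j+1}$.
\item Let $1\leq j\leq n$. If $T_j$ is adjointable and $\VV$ is dualizable over $U_j(\VV)$, then $\WW$ is dualizable over $U_j(\WW)$.
\item If $T_0$ and $T_1$ are adjointable and $\VV$ is dualizable in $\Pr$, then $\WW$ is dualizable in $\Pr$.
\end{enumerate}
\end{prop}

\begin{proof}
1. The functor $T_j$ is dominant and satisfies condition (c) for $i=j+1$. By Lemma \ref{lemCodiag} and Proposition \ref{propCuts}.1, $T_{j+1}$ satisfies condition (a).

2. By Proposition \ref{propCuts}.2, $K_j$ is obtained from a dualizable module by extension of scalars, so it is dualizable over $U_j(\WW)$. The functor $T_j:K_j\to\WW$ is dominant and satisfies condition (b). Apply Lemma \ref{lemDescent}.

3. Work in $\Alg_1(\Pr)$ with the underlying tensor categories. There is an adjunction ${}_\VV\WW_\WW\dashv{}_\WW\WW_\VV$ with unit $F$ and counit $T_F$. Passing to right adjoints in the snake identities gives an adjunction ${}_\WW\WW_\VV\dashv{}_\VV\WW_\WW$ with unit $T_F^R$ and counit $F^R$ \cite[Remark 3.4.22]{LurCob}. The bimodule ${}_\KK\VV_\VV$ has a left adjoint because $\VV$ is dualizable in $\Pr$. So the composite ${}_\KK\VV\boxtimes_\VV\WW_\WW={}_\KK\WW_\WW$ has a left adjoint. This says that $\WW$ is dualizable in $\Pr$.
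\end{proof}

\begin{theorem}\label{thmMain}
Let $F:\VV\to\WW$ be a morphism of $\Ee_n$-algebras in $\Pr$.
\begin{enumerate}
\item For $1\leq k\leq n$, the arrow $\cA_F^\flat$ is $(n+1,k)$-dualizable if and only if $\VV$ is $(n+1,k)$-dualizable and $T_{n+1-k}$ is adjointable. In particular, it is non-compact-$(n+1)$-dualizable if and only if $\VV$ is and $T_F$ is adjointable.
\item The arrow $\cA_F^\flat$ is $(n+1)$-dualizable if and only if $\VV$ is $(n+1)$-dualizable and both $F$ and $T_F$ are adjointable.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems \ref{thmOplax}, \ref{thmBulk} and \ref{thmRegular}, the arrow $\cA_F^\flat$ is $n$-dualizable.

We compute its top dualizability data with Theorem \ref{thmRegular} and Proposition \ref{propCuts}.1. By induction, $\Rco^{\,j}(\cA_F)$ is the regular morphism induced by $T_j$ for $j<n$, and $\Rco^{\,n}(\cA_F)$ is the $\WW$-bimodule functor $T_n$. Taking units does not change the inducing functor. So for $j<n$, the $(n+1)$-morphism $\Ru^{\,n-j}\Rco^{\,j}(\cA_F)$ is $T_j$, seen as a $K_j$-bimodule functor along $x_n$. By Theorems \ref{thmOplax} and \ref{thmBulk} and Lemma \ref{lemTop}, $h_j(\cA_F^\flat)$ has a right adjoint if and only if
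\begin{center}
$(\mathrm i)_j$ \ $\VV$ is dualizable over $U_j(\VV)$,\qquad
$(\mathrm{ii})_j$ \ $\WW$ is dualizable over $U_j(\WW)$,\\[3pt]
and\quad $(\mathrm{iii})_j$ \ $T_j$ is adjointable.
\end{center}
The conditions in the statement are among these, so they are necessary.

Conversely, let $1\leq k\leq n$ and put $j_0=n+1-k\geq1$. Assume $(\mathrm{iii})_{j_0}$, and $(\mathrm i)_j$ for all $j\geq j_0$. Proposition \ref{propTransfer}.1 gives $(\mathrm{iii})_j$ for all $j\geq j_0$, and Proposition \ref{propTransfer}.2 then gives $(\mathrm{ii})_j$. This proves point 1.

Under the hypotheses of point 2, point 1 gives all the conditions with $j\geq1$. Conditions $(\mathrm i)_0$ and $(\mathrm{iii})_0$ are assumed, and $(\mathrm{ii})_0$ is Proposition \ref{propTransfer}.3.
\end{proof}

\subsection{Unit inclusion and \texorpdfstring{$\Delta$}{Delta}-rigid sources}

\begin{cor}\label{corUnit}
Let $\VV$ be an $\Ee_n$-algebra in $\Pr$, with unit inclusion $\eta:\KK\to\VV$.
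\begin{enumerate}
\item $\cA_\eta^\flat$ is non-compact-$(n+1)$-dualizable if and only if $\VV$ is $\Delta$-rigid.
\item $\cA_\eta^\flat$ is $(n+1)$-dualizable if and only if $\VV$ is $\Delta$-rigid and $\eta$ has a right adjoint in $\Pr$. For $\KK=\Vect_\Bbbk$, the last condition says that the unit is cp.
\item If $\VV$ is $\Delta$-rigid, then $\VV$ is non-compact-$(n+1)$-dualizable. It is then $(n+1)$-dualizable if and only if it is dualizable in $\Pr$.
\end{enumerate}
\end{cor}

\begin{proof}
The source $\KK$ is the unit of $\Alg_n(\Pr)$, hence fully dualizable, and $T_\eta=T$. So points 1 and 2 are Theorem \ref{thmMain}. For point 3, the target of a non-compact-$(n+1)$-dualizable arrow has the same property by Theorem \ref{thmOplax}. The remaining condition is the case $j=0$ of Theorem \ref{thmBulk}.
\end{proof}

The criterion keeps this simple form whenever the source is $\Delta$-rigid.

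\begin{cor}\label{corRigidSource}
Let $F:\VV\to\WW$ be a morphism of $\Ee_n$-algebras, with $\VV$ $\Delta$-rigid. Then $\cA_F^\flat$ is non-compact-$(n+1)$-dualizable if and only if $\WW$ is $\Delta$-rigid. In that case it is $(n+1)$-dualizable if and only if $\VV$ is dualizable in $\Pr$ and $F$ has a right adjoint in $\Pr$.
\end{cor}

\begin{proof}
The tensor product of $\WW$ factors as
\begin{equation}\label{eqFactor}
\WW\boxtimes\WW\longrightarrow\WW\boxtimes_\VV\WW\xrightarrow{\ T_F\ }\WW .
\end{equation}
The first functor is obtained by applying $\WW\boxtimes_\VV-\boxtimes_\VV\WW$ to the tensor product of $\VV$. So it is a dominant adjointable $\WW$-bimodule functor. By Lemma \ref{lemBasic}.3, $T_F$ is adjointable if and only if $\WW$ is $\Delta$-rigid.

Suppose that $F$ has a right adjoint in $\Pr$. The action $a:\VV\boxtimes\WW\to\WW$ is $T\boxtimes_\VV\Id_\WW$, so it is adjointable for the left $\VV$-action. Hence so is $FT\simeq a\circ(\Id_\VV\boxtimes F)$, and so is $F$ by Lemma \ref{lemBasic}.3. The right action is treated in the same way. We conclude by Theorem \ref{thmMain} and Corollary \ref{corUnit}.3.
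\end{proof}

\section{Braided tensor categories without enough projectives}

From now on $n=2$ and $\KK=\Vect_\Bbbk$. We write $\Free(\DD)$ for the free cocompletion of a small $\Bbbk$-linear category $\DD$.

\subsection{Non-compact dualizability}

We first relate $\Delta$-rigidity to the existence of duals for objects.

\begin{prop}\label{propGen}
Let $\VV\in\BrTens$ be a Grothendieck abelian category generated by dualizable objects. Then $\VV$ is $\Delta$-rigid.
\end{prop}

\begin{proof}
Choose a small full monoidal subcategory $\DD\subset\VV$ of dualizable objects which is closed under duals and generates $\VV$. The category $\UU=\Free(\DD)$ is cp-rigid, hence $\Delta$-rigid \cite[Proposition 4.1]{BJS}. The inclusion of $\DD$ extends to a monoidal functor $L:\UU\to\VV$, whose right adjoint is fully faithful by the Gabriel--Popescu theorem.

Precomposition with $L$, in any one variable, is therefore fully faithful on functors which are cocontinuous in each variable. So a $\UU$-balancing on a cocontinuous functor out of $\VV\boxtimes\VV$ comes from a unique $\VV$-balancing, and the balanced natural transformations are the same. In other words, $T_L:\VV\boxtimes_\UU\VV\to\VV$ is an equivalence. The factorization \eqref{eqFactor} for $L$ now shows that $\VV$ is $\Delta$-rigid.
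\end{proof}

\begin{prop}\label{propFlat}
Let $\VV\in\BrTens$ be $\Delta$-rigid and locally finitely presentable. Then every compact object $x$ such that $-\otimes x$ is left exact is dualizable.
\end{prop}

\begin{proof}
Let $\CC\subset\VV$ be the subcategory of compact objects. For $\XX\in\Pr$, the category $\VV\boxtimes\XX$ is the category of continuous linear functors $\VV^{op}\to\XX$, see \cite{BCJ}. Equivalently, it is the category of left exact linear functors $\CC^{op}\to\XX$. In this description, the right adjoint of $x\boxtimes-:\XX\to\VV\boxtimes\XX$ is the evaluation $e_x$ at $x$. For a cocontinuous functor $G:\XX\to\XX$, the right adjoint of $\Id\boxtimes G$ is postcomposition with $G^R$.

If $G$ is also left exact, postcomposition with $G$ preserves left exact functors, so it is $\Id\boxtimes G$. The unit and counit of this adjunction are computed pointwise. Hence the canonical map $Ge_x\to e_x(\Id\boxtimes G)$ is invertible.

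Take $\XX=\VV$ and $G=-\otimes x$. The right adjoint of $x\otimes-$ is $[x,-]=e_xT^R$, and the canonical map $[x,\unit]\otimes x\to[x,x]$ is the composite
\[
Ge_xT^R(\unit)\longrightarrow e_x(\Id\boxtimes G)T^R(\unit)\longrightarrow e_xT^R(x).
\]
We have just seen that the first map is invertible. The second is invertible by $\Delta$-rigidity. Thus $x$ is dualizable.
\end{proof}

\begin{theorem}\label{thmAbelian}
Let $\CC$ be a small abelian $\Bbbk$-linear braided monoidal category whose tensor product is exact in each variable, and let $\VV=\Ind(\CC)$.
\begin{enumerate}
\item $\cA_\eta^\flat$ is non-compact-3-dualizable if and only if $\CC$ is rigid.
\item $\cA_\eta^\flat$ is 3-dualizable if and only if $\CC$ is rigid and all its short exact sequences split.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Corollary \ref{corUnit}. If $\CC$ is rigid, then $\VV$ is $\Delta$-rigid by Proposition \ref{propGen}. Conversely, if $\VV$ is $\Delta$-rigid, each $x\in\CC$ has a dual $x^*\in\VV$ by Proposition \ref{propFlat}. The functor $\Hom(x^*,-)\simeq\Hom(\unit,x\otimes-)$ preserves filtered colimits, so $x^*$ lies in $\CC$.

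If the unit is cp, then so is every dualizable object, and exact sequences in a rigid $\CC$ split. If they split, every linear presheaf on $\CC$ is left exact. Then $\VV=\Free(\CC)$, and the unit is cp.
\end{proof}

\begin{example}\label{exNonDual}
The unit inclusion of $\Rep(G)$ is non-compact-3-dualizable for every affine group scheme $G$, by Theorem \ref{thmAbelian}. So is that of $\QCoh(X)$ for every projective variety $X$, by Proposition \ref{propGen}.

Brandenburg, Chirvasitu and Johnson-Freyd \cite{BCJ} show that a category of comodules is dualizable in $\Pr$ only if it has enough projectives, and that $\QCoh(X)$ is not dualizable if $X$ is projective of positive dimension. So $\Rep(\mathbb G_a)$ in characteristic zero and $\QCoh(\mathbb P^1)$ are neither cp-rigid, nor locally rigid, nor 3-dualizable in $\BrTens$. Their unit inclusions are nevertheless non-compact-3-dualizable.
\end{example}

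\subsection{A 3-dualizable unit inclusion from almost modules}

Stefanich \cite{Stef} used almost modules to show that a dualizable object of $\Pr$ need not have enough cp. We put almost modules in odd degree and ordinary modules in even degree, so that the unit becomes cp. Rigid $\infty$-categories with a similar lack of generators are known from the nuclear modules of Clausen--Scholze; see \cite{Ram}, and \cite{LLS} for the additive setting.

Let $R$ be the union, over $i\geq0$, of the localizations of $\Bbbk[t^{1/2^i}]$ at the origin. It is a local domain. Its maximal ideal $\mm$ is nonzero and satisfies $\mm^2=\mm$. It is an increasing union of principal ideals, hence flat, and so $\mm\otimes_R\mm\simeq\mm$. Call an $R$-module $M$ \emph{firm} if $\mm\otimes_RM\to M$ is invertible.

Let $\UU$ be the symmetric tensor category of $\mathbb Z/2$-graded $R$-modules, and put
\[
\VV=\{M=M_0\oplus M_1\in\UU:\ M_1\text{ is firm}\}.
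\]
Firm modules form a locally presentable category, closed under colimits and under tensoring with any module. So $\VV$ is an object of $\BrTens$, and the inclusion $\iota:\VV\to\UU$ is monoidal. It has the cocontinuous right adjoint $\rho(M)=M_0\oplus(\mm\otimes_RM_1)$.

\begin{theorem}\label{thmAlmost}
For this $\VV$, the arrow $\cA_\eta^\flat$ is 3-dualizable. The category $\VV$ is generated neither by its cp objects nor by its dualizable objects. In particular it is not a free cocompletion.
\end{theorem}

\begin{proof}
The unit is cp because $\Hom(\unit,M)=M_0$. By Corollary \ref{corUnit}, the first claim will follow once we show that $\VV$ is $\Delta$-rigid. Write $T_\UU$ and $T_\VV$ for the two tensor products.

The category $\UU$ is cp-rigid, hence $\Delta$-rigid. The objects of $\UU\boxtimes\UU$ are $(\mathbb Z/2)^2$-graded $R\otimes_\Bbbk R$-modules, and $T_\UU^R(M)_{ab}=M_{a+b}$, with both copies of $R$ acting in the same way. The adjunction $\iota\boxtimes\iota\dashv\rho\boxtimes\rho$ has invertible unit, so $\VV\boxtimes\VV$ is a full coreflective subcategory of $\UU\boxtimes\UU$. It follows that
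\[
T_\VV^R=(\rho\boxtimes\rho)\,T_\UU^R\,\iota ,
\]
which is cocontinuous.

For $M\in\VV$, let $c_M:T_\VV^R(M)\to T_\UU^R(M)$ be the coreflection map. It is invertible in degree $(0,0)$. It is invertible in degrees $(0,1)$ and $(1,0)$ because $M_1$ is firm. In degree $(1,1)$ it is $\mm\otimes_RM_0\to M_0$.

For $N\in\VV$, the canonical map $\lambda$ for the right action fits in a commutative square
\[
\begin{tikzcd}
T_\VV^R(M)\lhd N\ar[r,"\lambda"]\ar[d,"c_M\lhd N"'] & T_\VV^R(M\otimes N)\ar[d,"c_{M\otimes N}"]\\
T_\UU^R(M)\lhd N\ar[r,"\sim"] & T_\UU^R(M\otimes N).
\end{tikzcd}
\]
The top row lies in $\VV\boxtimes\VV$. So $\lambda$ is invertible as soon as $\rho\boxtimes\rho$ inverts $c_M\lhd N$. Now $c_M\lhd N$ is a direct sum of isomorphisms and of the maps
\[
\mm\otimes_RM_0\otimes_RN_b\longrightarrow M_0\otimes_RN_b,\qquad b\in\mathbb Z/2,
\]
which sit in degree $(1,1+b)$. In those degrees $\rho\boxtimes\rho$ tensors with $\mm$, and this inverts them. The left action is treated in the same way. Thus $\VV$ is $\Delta$-rigid.

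Since $\rho$ is cocontinuous, $\iota$ preserves cp objects. So if $P\in\VV$ is cp, then $P_1$ is a finitely generated $R$-module with $\mm P_1=P_1$, and $P_1=0$ by Nakayama's lemma. Dualizable objects are cp because the unit is. Colimits of even objects are even, so none of them is the object $\mm$ placed in odd degree.
\end{proof}

\subsection{Full dualizability}

A 1-morphism of $\BrTens$ is \emph{3-adjunctible} if it has all iterated left and right adjoints, and the same holds for the resulting units and counits, and again for theirs. It is \emph{3-dualizable} if, in addition, its source and target are 4-dualizable. For these two-sided notions no new example appears.

\begin{theorem}\label{thmFull}
Suppose that $\Bbbk$ has characteristic zero. For any $\VV\in\BrTens$, the following are equivalent.
\begin{enumerate}
\item $\cA_\eta$ is 3-dualizable.
\item $\cA_\eta$ is 3-adjunctible.
\item $\VV$ is finite rigid semisimple.
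\end{enumerate}
\end{theorem}

\begin{proof}
When $\VV$ has enough cp this is \cite[Theorem 3.22]{Hai}. Condition 1 implies condition 2, and condition 3 implies that there are enough cp. So it suffices to show that condition 2 implies this too. We combine the first step of Ha\"ioun's proof with a theorem of Stefanich.

The 2-morphisms ${}_{\Vect_\Bbbk}\VV_\VV$ and ${}_\VV\VV_{\Vect_\Bbbk}$ are, respectively, the unit of the right adjunction of $\cA_\eta$ and the counit of its left adjunction \cite[Proposition 3.12]{Hai}. Under condition 2 both are 2-adjunctible, and so is their composite. This composite is the category $\VV$, as an object of $\Omega^2\BrTens\simeq\Pr$. Hence $\VV$ is fully dualizable in $\Pr$.

By \cite[Corollary 1.0.3]{Stef}, a fully dualizable cocomplete $\Bbbk$-linear category is the category of modules over a separable $\Bbbk$-algebra. In particular $\VV$ has enough cp.
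\end{proof}

\end{document}
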